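# The Greedy Algorithm is Not Optimal for Online Hypergraph Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greedy is $1/k$-competitive for online matching in $k$-uniform hypergraphs under vertex arrivals. Whether an integral algorithm can do better has been open, already for $k=3$. We show that it can, for every $k\ge3$. Our randomized polynomial-time algorithm is $0.345$-competitive for $k=3$ and $1/(k-\Omega(1/\log k))$-competitive in general. The same proof gives ratio $0.526$ for unweighted online bipartite matching with reusable resources that have different deterministic usage durations.

## 1. Introduction

In *online $k$-uniform hypergraph matching under vertex arrivals*, a set $U$ of $n$ offline vertices is given. Online vertices arrive one at a time. Each reveals a family of *bundles*, which are $(k-1)$-element subsets of $U$. A bundle together with its online vertex is a hyperedge.

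The algorithm may accept, immediately and irrevocably, one bundle that is disjoint from those accepted earlier. It seeks to maximize the number of accepted bundles. The input is fixed in advance by an oblivious adversary.

### Previous results

Greedy accepts an arbitrary available bundle and is $1/k$-competitive. For $k=2$, the optimal ratio is $1-1/e$, by Karp, Vazirani and Vazirani [2].

For $k=3$, Borst, Kashaev and Koh [3] proved that the optimal *fractional* ratio is $(e-1)/(e+1)\approx0.4621$. This is also an upper bound for randomized integral algorithms. They gave an integral algorithm that beats greedy when online degrees are bounded, but its advantage vanishes as the degrees grow. They left open whether an integral algorithm can beat $1/3$ in general.

For large $k$, Tröbst and Udwani [4] proved an upper bound of $(2+o(1))/k$. To my knowledge, $1/k$ was the best guarantee for unrestricted instances for every $k\ge3$. Recent improvements over greedy in other allocation problems [5, 6] concern requests that use a single offline vertex.

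A related question concerns *reusable resources*. Here $k=2$, and a matched offline vertex $u$ becomes available again after a known duration $D_u$. Greedy is $1/2$-competitive [7]. Delong et al. [8] achieve $0.589$ when all durations are equal. The survey of Huang, Tang and Wajc [9, §3.4] lists the case of unequal durations as open.

### New results

**Theorem 1.** Online $k$-uniform hypergraph matching under vertex arrivals has a randomized polynomial-time integral algorithm with competitive ratio at least

- $0.345$, for $k=3$;
- $\displaystyle \frac1k+\frac{1}{20k^2(2+\ln k)}$, for every $k\ge3$.

**Theorem 2.** Unweighted online bipartite matching with unit-capacity reusable resources and arbitrary deterministic durations $(D_u)_{u\in U}$ has a randomized polynomial-time $0.526$-competitive algorithm.

All guarantees hold against the fractional optimum, with no assumption on degrees. Theorem 1 also holds with reusable offline vertices. Running time counts arithmetic operations, including exponentials.

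### The idea

We build on the rounding idea of Saberi and Wajc [1]. One random pick per arriving vertex gives only the greedy bound. Picking again after a failure helps, unless the options tend to be all available or all blocked. They control this correlation by separating the matches a vertex receives while its fractional degree is low from the rest, and applying negative association to the low-degree part.

We keep the repeated picks and the low-degree phase. Negative association is unavailable here, because one pick matches several offline vertices and succeeds only if all of them are free. Two ingredients replace it.

1. **Rebates from low-degree vertices.** Each matched offline vertex is credited slightly more than $1/k$, so we gain when all options are blocked. This leaves the online vertex short, and low-degree vertices cover the shortfall with small rebates. The accounting fails only if many vertices have reached high degree while few are matched. A supermartingale bounds the resulting loss.

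2. **A sequence of runs.** The first ingredient satisfies the dual constraints on average, under any distribution on bundles that is independent of the run. We simulate many runs, each favoring the bundles that earlier runs covered poorly. This turns the average guarantee into a guarantee for every bundle.

The accounting follows the randomized primal–dual method of Devanur, Jain and Kleinberg [10]. Martingales were used to control correlations in online rounding by Blikstad, Svensson, Vintan and Wajc [11]. The second ingredient uses the Hedge algorithm of Freund and Schapire [12].

## 2. A common model

Let $k\ge2$, $d=k-1$ and $n\ge2$. Each $u\in U$ has a duration $D_u\in(0,\infty]$. Arrival $t=1,2,\dots$ occurs at time $\theta_t$, where $\theta_1\le\theta_2\le\cdots$. It reveals a nonempty family $E_t$ of $d$-element subsets of $U$. Accepting $f\in E_t$ occupies every $u\in f$ during $[\theta_t,\theta_t+D_u)$. A bundle is *available* if none of its vertices is occupied.

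Define
$$P_u(t)=\{j<t:\theta_t<\theta_j+D_u\},\qquad P_u^+(t)=P_u(t)\cup\{t\}.$$
Ordinary hypergraph matching is the case $D_u=\infty$, in which $P_u(t)=\{1,\dots,t-1\}$. Two properties follow directly from the definition.

- **(W1)** If $i<j$ both lie in $P_u^+(t)$, then $i\in P_u(j)$.
- **(W2)** For fixed $u$ and $j$, the set $\{t:j\in P_u^+(t)\}$ is contained in $P_u^+(t^*)$, where $t^*$ is its largest element.

Let $\mathrm{LP}$ be the maximum of $\sum_{t}\sum_{f\in E_t}\pi_{t,f}$ over $\pi\ge0$, subject to
$$\sum_{f\in E_t}\pi_{t,f}\le1\quad\forall t,\qquad\quad \sum_{j\in P_u^+(t)}\ \sum_{f\in E_j:\,u\in f}\pi_{j,f}\le1\quad\forall u,t.$$
By (W1), $\mathrm{LP}$ is at least the offline integral optimum.

### Parameters

Fix $\rho>0$, $m\ge0$, $0<q<1$ and $K>0$. Put
$$h=\frac{1+\rho-m}{k},\qquad c=h-\rho,\qquad r=\frac{\rho}{d},\qquad \tau=\frac{r}{2qc},\qquad s=\frac{Kh}{c\rho}.$$
Call the parameters *admissible* if
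$$\rho\le c\quad\text{and}\quad\tau\le1, \tag{A1}$$
$$2qK\,y(1-y)\le(1-qy)\bigl(1-e^{-Ky}\bigr)\qquad\text{for all }y\in[0,1]. \tag{A2}$$
For admissible parameters, $r\le h$ and
$$1-dh=c+m>0. \tag{1}$$

Both theorems follow from the next statement, with the parameters given in Section 6.

**Theorem 3.** For admissible parameters, let
$$\gamma=h-\frac{\rho\tau}{2}-\frac{e^{-sm}}{e\,s}.$$
For every $\varepsilon>0$, there is a randomized online algorithm whose expected number of accepted bundles is at least $(\gamma-\varepsilon)\,\mathrm{LP}$. It runs in time polynomial in the input size and $1/\varepsilon$.

We write $z^+=\max\{z,0\}$.

## 3. A guided run

A *guide* for arrival $t$ is a probability distribution $\lambda_t$ on $E_t$. In this section and the next, all guides are fixed independently of the run's random choices.

> **Guided run.** At arrival $t$, let $Y_t$ be the total $\lambda_t$-probability of the available bundles. If $Y_t=0$, accept nothing. Otherwise accept one available bundle, choosing $f$ with probability $\lambda_t(f)/Y_t$.

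Equivalently, the run picks from the guide repeatedly until it finds an available bundle.

Let $\mathcal F_t$ be the history through arrival $t$. Let $I_t$ indicate that arrival $t$ accepts a bundle, and let $X_{u,t}$ indicate that it accepts one containing $u$. Set
$$x_{u,t}=\mathbb E[X_{u,t}\mid\mathcal F_{t-1}],\qquad H_{u,t}=\sum_{j\in P_u(t)}x_{u,j},\qquad M_{u,t}=\sum_{j\in P_u(t)}X_{u,j}.$$
Thus $M_{u,t}\in\{0,1\}$ indicates that $u$ is occupied when $t$ arrives. The random variable $H_{u,t}$ plays the role of the fractional degree of $u$.

### Accounting

Define
$$R(z)=\int_0^z r\,(1-w/\tau)^+\,dw.$$
This function is nondecreasing and concave, with $R'\le r$ and $0\le R\le r\tau/2$. The *rebate* of $u$ at arrival $t$ is
$$z_{u,t}=R(H_{u,t}+x_{u,t})-R(H_{u,t}).$$
It is determined by $\mathcal F_{t-1}$, and it vanishes when $H_{u,t}\ge\tau$.

The offline and online *shares* are
$$a_{u,t}=hX_{u,t}-z_{u,t},\qquad b_t=(1-dh)I_t+\sum_u z_{u,t}.$$
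The *coverage* of a bundle $f\in E_t$ is
$$C_t(f)=b_t+\sum_{u\in f}\ \sum_{j\in P_u^+(t)}a_{u,j}.$$

**Lemma 4.** For all $u$ and $t$:

1. $b_t+\sum_{u'}a_{u',t}=I_t$, $\;b_t\ge0$, and $\mathbb E\,a_{u,t}\ge0$.
2. $\sum_{j\in P_u^+(t)}z_{u,j}\le r\tau/2$.
3. In every outcome, the numbers $C_t(f)$ for $f\in E_t$ lie in an interval of length at most $1$.

*Proof.* For part 1, the identity follows from $\sum_uX_{u,t}=dI_t$, and $b_t\ge0$ follows from (1). Also $z_{u,t}\le r\,x_{u,t}$, so
$$\mathbb E[a_{u,t}\mid\mathcal F_{t-1}]\ge(h-r)\,x_{u,t}\ge0.$$

For part 2, take $j\in P_u^+(t)$ and let $G_j$ be the sum of $x_{u,i}$ over $i\in P_u^+(t)$ with $i<j$. By (W1), $G_j\le H_{u,j}$. Concavity gives
$$z_{u,j}\le R(G_j+x_{u,j})-R(G_j).$$
These bounds telescope to at most $r\tau/2$.

For part 3, (W1) gives $\sum_{j\in P_u^+(t)}X_{u,j}\le1$. Together with part 2, this shows that $C_t(f)-b_t\in[-\rho\tau/2,\;dh]$. By (A1) and (1), this interval has length at most $dh+c\le1$. ∎

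## 4. The guide is covered on average

**Lemma 5.** For any fixed sequence of guides and any arrival $t$,
$$\mathbb E\sum_{f\in E_t}\lambda_t(f)\,C_t(f)\ \ge\ \gamma.$$

*Proof.* Fix $t$, and drop this index from $Y_t$, $x_{u,t}$, $z_{u,t}$, $H_{u,t}$ and $M_{u,t}$. Define the deterministic numbers
$$\ell_u=\sum_{f\in E_t:\,u\in f}\lambda_t(f),\qquad w_u=\frac{1-e^{-scd\,\ell_u}}{sd}.$$
Note that $\sum_u\ell_u=d$. Define also
$$B=\sum_u\ell_uM_u,\qquad S=\sum_uw_uH_u.$$
Here $B$ measures how much of the guide is blocked, and $S$ measures the degree accumulated by its vertices. Every unavailable bundle contains an occupied vertex, so
$$1-Y\le B. \tag{2}$$

Let
$$V=\mathbb E\Bigl[\sum_f\lambda_t(f)\,C_t(f)\,\Bigm|\,\mathcal F_{t-1}\Bigr],\qquad \gamma_0=h-\frac{\rho\tau}2.$$
We will prove that
$$V\ge\gamma_0-(S-cB-m)^+\qquad\text{for every history}, \tag{3}$$
and that
$$\mathbb E\,e^{s(S-cB)}\le1. \tag{4}$$
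Since $z^+\le e^{sz}/(es)$ for every real $z$, these give
$$\mathbb E V\ge\gamma_0-\frac{e^{-sm}}{es}=\gamma.$$

**Proof of (3).** By Lemma 4(2),
$$V\ge\mathbb E[b_t\mid\mathcal F_{t-1}]+hB+h\sum_u\ell_ux_u-\frac{\rho\tau}{2}. \tag{5}$$
If $Y=0$, then $B\ge1$ by (2), so $V\ge\gamma_0$.

Assume now that $Y>0$. Then $I_t=1$, $\sum_ux_u=d$, and $x_u\le\ell_u/Y$. For each $u$ with $x_u>0$, define its *deficit*
$$\delta_u=\Bigl(r-h\ell_u-\frac{z_u}{x_u}\Bigr)^+.$$
Put $\delta_u=0$ for all other $u$, and let $\Delta=\sum_ux_u\delta_u$. Then $0\le\Delta\le dr=\rho$, and
$$\sum_u(z_u+h\ell_ux_u)\ge\sum_ux_u(r-\delta_u)=\rho-\Delta.$$
Substitute this in (5). Since $1-dh+\rho=h+m$ by (1), we get
$$V\ge\gamma_0-(\Delta-hB-m). \tag{6}$$

If $B\ge\rho/h$, then (6) gives $V\ge\gamma_0$. So assume $B<\rho/h$. By (2), $Y>c/h$, and therefore $x_u\le h\ell_u/c$. We claim that
$$\ell_u\delta_u\le w_uH_u\qquad\text{for every }u. \tag{7}$$

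It suffices to consider $\delta_u>0$. In that case $x_u>0$, and $y:=h\ell_u/r$ lies in $(0,1)$. The definitions of the parameters give
$$\frac{x_u}{2}\le\frac{yr}{2c}=qy\tau,\qquad scd\,\ell_u=Ky.$$
Put
$$\eta=\frac r\tau\cdot\frac{1-y}{1-qy}=2qc\cdot\frac{1-y}{1-qy}.$$
Since $0\le\eta\le r/\tau$, we have $R'(w)\ge\eta(\tau-w)$ for all $w\ge0$. Averaging over $w\in[H_u,H_u+x_u]$ gives
$$\frac{z_u}{x_u}\ \ge\ \eta\Bigl(\tau-H_u-\frac{x_u}2\Bigr)\ \ge\ \eta\tau(1-qy)-\eta H_u\ =\ r-h\ell_u-\eta H_u.$$
Thus $\delta_u\le\eta H_u$. Moreover, by (A2),
$$sd\,\ell_u\,\eta=\frac{2qK\,y(1-y)}{1-qy}\le1-e^{-Ky}=sd\,w_u.$$
This proves (7).

By (7), $Y\Delta\le\sum_u\ell_u\delta_u\le S$. Using (2) and $\Delta\le\rho$,
$$\Delta=Y\Delta+(1-Y)\Delta\le S+\rho B.$$
Hence $\Delta-hB-m\le S-cB-m$, and (6) gives (3).

**Proof of (4).** For $j<t$, let $U_j=\{u:j\in P_u(t)\}$, which is a deterministic set. Then $S=\sum_{j<t}S_j$ and $B=\sum_{j<t}B_j$, where
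$$S_j=\sum_{u\in U_j}w_u\,x_{u,j},\qquad B_j=\sum_{u\in U_j}\ell_u\,X_{u,j}.$$
The variable $S_j$ is determined by $\mathcal F_{j-1}$.

The function $z\mapsto1-e^{-z}$ is concave and vanishes at $0$. By Jensen's inequality, every $d$-element set $f$ therefore satisfies
$$1-\exp\Bigl(-sc\sum_{u\in f\cap U_j}\ell_u\Bigr)\ \ge\ \frac1d\sum_{u\in f\cap U_j}\bigl(1-e^{-scd\,\ell_u}\bigr)\ =\ s\sum_{u\in f\cap U_j}w_u.$$

Let $p_j(f)$ be the probability, given $\mathcal F_{j-1}$, that arrival $j$ accepts $f$. At most one bundle is accepted, so
$$\mathbb E\bigl[e^{-scB_j}\mid\mathcal F_{j-1}\bigr]\ \le\ 1-s\sum_{f\in E_j}p_j(f)\sum_{u\in f\cap U_j}w_u\ =\ 1-sS_j\ \le\ e^{-sS_j}.$$
Thus $\exp\bigl(s\sum_{i\le j}(S_i-cB_i)\bigr)$, for $j=0,\dots,t-1$, is a supermartingale starting at $1$. This proves (4), and with it the lemma. ∎

## 5. The algorithm: proof of Theorem 3

Let $N=\lceil d\ln n/(2\varepsilon^2)\rceil$. Superscripts denote runs.

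> **Algorithm.** Simulate $N$ guided runs, each with its own independent random bits. Choose one run uniformly at random in advance, and output its decisions.
>
> At arrival $t$, for $i=1,\dots,N$ in order:
>
> 1. Define the guide $\lambda_t^i$ on $E_t$ by
> $$\lambda_t^i(f)\ \propto\ \exp\Bigl(-4\varepsilon\sum_{i'<i}C_t^{i'}(f)\Bigr).$$
> 2. Process arrival $t$ in run $i$ with this guide.
> 3. Compute $C_t^i(f)$ for every $f\in E_t$.

The algorithm is online and integral. Every quantity it uses is an explicit function of the simulated histories, so it runs in polynomial time.

**Each run satisfies Lemma 5.** By induction on $i$, the guides of run $i$ at *all* arrivals depend only on the input and on the random bits of runs $1,\dots,i-1$. Condition on those bits. Run $i$ is then a guided run with fixed guides, so Lemmas 4 and 5 apply. In particular,
$$\mathbb E\,\langle\lambda_t^i,C_t^i\rangle\ge\gamma,\qquad\text{where }\ \langle\lambda_t^i,C_t^i\rangle=\sum_f\lambda_t^i(f)\,C_t^i(f). \tag{8}$$

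**Every bundle is covered.** This is the standard analysis of Hedge. Fix $t$ and put
$$\Phi_i=\sum_{f\in E_t}\exp\Bigl(-4\varepsilon\sum_{i'\le i}C_t^{i'}(f)\Bigr).$$
Hoeffding's lemma states that $\ln\mathbb E\,e^{\xi Z}\le\xi\,\mathbb EZ+\xi^2/8$ for all real $\xi$ if $Z$ lies in an interval of length $1$. By Lemma 4(3), in every outcome,
$$\ln\frac{\Phi_i}{\Phi_{i-1}}\le-4\varepsilon\,\langle\lambda_t^i,C_t^i\rangle+2\varepsilon^2.$$
We have $\Phi_0=|E_t|\le n^d$, and $\Phi_N\ge\exp\bigl(-4\varepsilon\sum_iC_t^i(f)\bigr)$ for each $f\in E_t$. Summing over $i$ gives
$$\frac1N\sum_iC_t^i(f)\ \ge\ \frac1N\sum_i\langle\lambda_t^i,C_t^i\rangle-\frac{d\ln n}{4\varepsilon N}-\frac\varepsilon2\ \ge\ \frac1N\sum_i\langle\lambda_t^i,C_t^i\rangle-\varepsilon. \tag{9}$$

**Weak duality.** Set
$$\alpha_{u,j}=\frac1N\sum_i\mathbb E\,a_{u,j}^i,\qquad \beta_t=\frac1N\sum_i\mathbb E\,b_t^i.$$
By Lemma 4(1), these numbers are nonnegative. Their total is the algorithm's expected value, $\mathbb E[\mathrm{ALG}]$. By (8) and (9),
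$$\beta_t+\sum_{u\in f}\ \sum_{j\in P_u^+(t)}\alpha_{u,j}\ \ge\ \gamma-\varepsilon\qquad\text{for all }t\text{ and }f\in E_t.$$

Multiply each inequality by $\pi_{t,f}$, where $\pi$ is an optimal LP solution, and sum. The coefficient of each $\beta_t$ is at most $1$ by the first LP constraint. The coefficient of each $\alpha_{u,j}$ is at most $1$ by (W2) and the second LP constraint. Therefore
$$\mathbb E[\mathrm{ALG}]\ge(\gamma-\varepsilon)\,\mathrm{LP}.\qquad∎$$

## 6. Choosing the parameters: proofs of Theorems 1 and 2

### The cases $k=3$ and $k=2$

Take $m=0$, $q=1/3$ and $K=4$. We first verify (A2). For $z>0$,
$$\frac{z}{1-e^{-z}}=\frac z2+\frac z2\coth\frac z2\le1+\frac z2+\frac{z^2}{12}.$$
Here we used $v\cosh v\le(1+v^2/3)\sinh v$ for $v\ge0$, which holds term by term in the power series.

Applying this with $z=4y$, we see that (A2) follows from
$$2(1-y)\Bigl(1+2y+\frac43y^2\Bigr)\le3-y.$$
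Three times the right side minus three times the left side equals
$$8y^3+4y^2-9y+3=(2y-1)^2(2y+3)+y,$$
which is nonnegative on $[0,1]$. So (A2) holds.

Choose $\rho$ as in the table. Condition (A1) holds in both rows.

| $k$ | $\rho$ | $h$ | $c$ | $\tau$ | $s$ | $\gamma$ |
|---|---|---|---|---|---|---|
| $3$ | $1/10$ | $11/30$ | $4/15$ | $9/32$ | $55$ | $\frac{11}{30}-\frac{9}{640}-\frac{1}{55e}>0.3459$ |
| $2$ | $1/8$ | $9/16$ | $7/16$ | $3/7$ | $288/7$ | $\frac{9}{16}-\frac{3}{112}-\frac{7}{288e}>0.5267$ |

Theorem 3 with $\varepsilon=0.0005$ proves the first bound of Theorem 1, and also Theorem 2.

### General $k\ge3$

Let $L=2+\ln k$, so that $L>3$. Take
$$q=\frac1L,\qquad K=2\ln k,\qquad \rho=\frac{1}{3kL},\qquad m=\frac\rho2.$$

Since $1-e^{-z}\ge z/(1+z)$ for $z\ge0$, condition (A2) follows from
$$2q(1-y)(1+Ky)+qy=2q-qy+2qKy(1-y)\le2q+\frac{qK}{2}=1.$$

Next, $h=1/k+\rho/(2k)$ and $\rho\le1/(9k)$. Hence $c\ge8/(9k)\ge\rho$. Using $d\ge2k/3$,
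$$\tau=\frac1{6kcd}\le\frac3{16d}\le\frac9{32k}.$$
Thus (A1) holds.

Finally, $s\ge K/\rho$, so $sm\ge\ln k$. It follows that
$$\frac{e^{-sm}}{es}\le\frac{\rho}{2ek\ln k}\le0.168\,\frac\rho k.$$
Therefore
$$\gamma\ \ge\ \frac1k+\frac\rho k\Bigl(\frac12-\frac9{64}-0.168\Bigr)\ \ge\ \frac1k+\frac{3\rho}{16k}\ =\ \frac1k+\frac1{16k^2L}.$$
Theorem 3 with $\varepsilon=1/(80k^2L)$ proves the second bound of Theorem 1. ∎

## 7. Limits and open questions

When $k-1$ is a prime power, no integral algorithm, even an offline one, can beat $1/(k-1)$ against the fractional optimum.

The standard example is a projective plane of order $k-1$ with one point and all lines through it removed. Take the remaining points of one removed line as the online vertices. The $(k-1)^2$ remaining lines intersect pairwise, so a matching contains at most one of them. Giving each line weight $1/(k-1)$ yields a fractional matching of value $k-1$.

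For these $k$ and this benchmark, the improvement over $1/k$ in Theorem 1 is therefore within a factor $O(\log k)$ of the best possible.

This paper settles whether greedy is optimal, but it does not determine the optimal ratio. For $k=3$, that ratio now lies between $0.345$ and $(e-1)/(e+1)$. The proof also relies on an arriving vertex revealing all its bundles together, so it does not cover hyperedges that arrive one at a time.
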